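\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Hdist}{Hdist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title[The spectral distance of compact operators]
{A short proof of the spectral distance bound for compact operators
on a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the bound of G\"uven and Bandtlow
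for the Hausdorff distance of the spectra of two compact Hilbert space
operators. The underlying resolvent estimate is obtained directly, by
averaging Jensen's formula over a circle of rank one perturbations. The
argument does without Dostani\'c's inequality for powers of quasi-nilpotent
operators and gives the value $3$ for the constant previously inherited from
it. As an application we recover that inequality and show that $3$ is its
best constant.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a compact operator moves continuously when the operator is
perturbed. To turn this fact into an error estimate, say for the eigenvalues
of a finite rank approximation, one needs a modulus of continuity which can
be read off from accessible data, such as the singular values.

Let us fix the way in which spectra will be compared. If $\sigma_1$ and
$\sigma_2$ are non-empty compact subsets of $\C$ and $d(z,\sigma_2)$ is the
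distance from $z$ to $\sigma_2$, put
\[
\hat d(\sigma_1,\sigma_2)=\sup_{z\in\sigma_1}d(z,\sigma_2)\,,\qquad
\Hdist(\sigma_1,\sigma_2)
=\max\{\hat d(\sigma_1,\sigma_2),\hat d(\sigma_2,\sigma_1)\}\,.
\]
For the spectra of two operators these numbers are known as the
\emph{spectral variation} and the \emph{spectral distance}.

G\"uven and Bandtlow \cite[Theorem~6.2]{GB20} bounded both numbers for
arbitrary compact operators $A$ and $B$, in terms of $\norm{A-B}$, a majorant
of the singular values, and a departure from normality. Our purpose is to
prove their theorem in full using only textbook facts.

Their method goes back to Henrici's work on matrices \cite{Hen62}. One splits
$A$ into a normal and a quasi-nilpotent part, deduces a resolvent bound, and
finishes with an observation of Bauer and Fike \cite{BF60}. The same scheme
had been used by Gil' \cite{Gil03} and Bandtlow \cite{Ban04} for Schatten
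classes, by Pokrzywa \cite{Pok85} for symmetrically normed ideals, and by
Bandtlow \cite{Ban08} for exponential classes; see \cite{BG15} for another
approach in the trace class. The reduction takes a few lines, and we keep it.
The difficulty lies in bounding $(I-Q)^{-1}$ for a compact quasi-nilpotent
$Q$ whose singular values may decay arbitrarily slowly, so that the usual
determinants are not available. In \cite{GB20} this is done by summing the
Neumann series with the help of a theorem of Dostani\'c \cite{Dos01}, quoted
without proof: there is an absolute constant $C\geq\pi/2$ such that every
compact quasi-nilpotent $Q$ satisfies
\begin{equation}
\label{eq:dos}
\norm{Q^{2k}}\leq C^{2k}\bigl(s_1(Q)\cdots s_k(Q)\bigr)^2
\quad(\forall k\in\N)\,.
\end{equation}
The value of $C$, which enters the final bound, is not specified in
\cite{GB20}.

We estimate the resolvent itself. The points where a matrix element of
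$(I-zQ)^{-1}-I$ takes a given unimodular value are reciprocals of eigenvalues
of a rank one perturbation of $Q$, so their product is controlled by singular
values. Averaging Jensen's formula over all unimodular values then bounds the
matrix element. This requires no estimates for powers, no infinite
determinants and no approximation by operators of finite rank.

Each ingredient has a history. The averaging is the device behind Cartan's
identity in value distribution theory (see \cite[Chapter~1]{Hay64}). The link
between zeros and eigenvalues of rank one perturbations is classical, and
Hansmann and Katriel \cite{HK13} used it, as we do, to pass from an
eigenvalue inequality to a bound on zeros. Closest in spirit is the work of
O.~Nevanlinna \cite{Nev00,Nev03}, who studies resolvents as meromorphic
functions by means of the quantity $\sum_k\log^+s_k$. We know \cite{Dos01}
only through the statement quoted in \cite{GB20}, and so cannot say how far
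its proof overlaps with ours.

Section~\ref{sec:prelim} lists the facts we take for granted.
Section~\ref{sec:classes} recalls the definitions of \cite{GB20} and checks
that they make sense. The key estimate is Proposition~\ref{prop:key} in
Section~\ref{sec:resolvent}, and the main result, Theorem~\ref{thm:main}, is
deduced from it in Section~\ref{sec:distance} for every $C\geq3$. In
Section~\ref{sec:powers}, which is not needed for that proof, we show that
(\ref{eq:dos}) holds precisely when $C\geq3$. Thus Theorem~\ref{thm:main}
contains the theorem of \cite{GB20} whichever valid constant is used there.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $H\neq\{0\}$ is a separable complex Hilbert space whose inner
product $(\cdot,\cdot)$ is linear in the first argument. The bounded and the
compact operators on $H$ are denoted by $L(H)$ and $S_\infty(H)$, and the
spectrum and resolvent set of $A$ by $\sigma(A)$ and $\rho(A)$. We call $A$
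\emph{quasi-nilpotent} if $\sigma(A)=\{0\}$. For compact $A$, the eigenvalues
$\lambda_k(A)$ and singular values $s_k(A)$ are repeated according to
algebraic multiplicity, arranged by decreasing modulus, and padded with zeros
if necessary.

We use the following standard facts (see \cite[Chapters~I and~II]{GK69}).
If $A,A'\in S_\infty(H)$ and $G\in L(H)$, then
\begin{equation}
\label{eq:sv}
s_k(GA)\leq\norm{G}s_k(A)\,,\qquad s_{2k-1}(A+A')\leq s_k(A)+s_k(A')\,.
\end{equation}
The volume $\vol(h_1,\dots,h_k)=\bigl(\det[(h_i,h_j)]\bigr)^{1/2}$ of a
parallelepiped is at most $\norm{h_1}\cdots\norm{h_k}$, and
\begin{equation}
\label{eq:vol}
\vol(Ah_1,\dots,Ah_k)\leq s_1(A)\cdots s_k(A)\vol(h_1,\dots,h_k)\,.
\end{equation}
A familiar consequence is Weyl's inequality
\begin{equation}
\label{eq:weyl}
\abs{\lambda_1(A)\cdots\lambda_k(A)}\leq s_1(A)\cdots s_k(A)\,.
\end{equation}
By the Riesz theory, for $\lambda\neq0$ and all large $n$,
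\begin{equation}
\label{eq:riesz}
H=\ker(A-\lambda I)^n+\ran(A-\lambda I)^n\,.
\end{equation}
A compact normal operator $D$ satisfies $s_k(D)=\abs{\lambda_k(D)}$ and
\begin{equation}
\label{eq:normal}
\norm{(zI-D)^{-1}}=1/d(z,\sigma(D))\quad(\forall z\in\rho(D))\,.
\end{equation}

We also need two facts about an entire function $g$ (see
\cite[Chapter~1]{Hay64}). Let $\tau$ be normalised arc length on the unit
circle $\T$. If $g(0)=1$ and $z_1,\dots,z_k$ are the zeros of $g$ in the open
unit disc, with multiplicity, then Jensen's formula reads
\begin{equation}
\label{eq:jensen}
\int_\T\log\abs{g}\,d\tau=\log\frac{1}{\abs{z_1\cdots z_k}}\,.
\end{equation}
In particular,
\begin{equation}
\label{eq:logplus}
\int_\T\log\abs{1-\omega c}\,d\tau(\omega)=\log^+\abs{c}
\quad(\forall c\in\C)\,.
\end{equation}
Secondly, since $\log\abs{g}$ is dominated by its Poisson integral, every
entire $g$ satisfies
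\begin{equation}
\label{eq:poisson}
\log\abs{g(r)}\leq\frac{1+r}{1-r}\int_\T\log^+\abs{g}\,d\tau
\quad(0\leq r<1)\,.
\end{equation}

\section{Compactness classes and departure from normality}
\label{sec:classes}

The two definitions in this section are those of \cite{GB20}.

\begin{definition}
A \emph{weight} is a non-increasing sequence $w=(w_k)_{k\in\N}$ tending to
zero. The \emph{compactness class} $E_w(H)$ consists of those
$A\in S_\infty(H)$ for which some $M\geq0$ satisfies $s_k(A)\leq Mw_k$ for
all $k$; the least such $M$ is written $\abs{A}_w$. With $w$ we associate the
weights $\bar w$ and $\dot{\bar w}$ given by
\[
\bar w_k=(w_1\cdots w_k)^{1/k}\,,\qquad
\dot{\bar w}_{2k-1}=\dot{\bar w}_{2k}=\bar w_k\,.
\]
\end{definition}

\begin{definition}
A \emph{Schur decomposition} of $A\in S_\infty(H)$ is a splitting $A=D+N$
into compact operators such that
\begin{itemize}
\item[(i)] $D$ is normal and has the same eigenvalue sequence as $A$, so that
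$\sigma(D)=\sigma(A)$;
\item[(ii)] $N$ is quasi-nilpotent, and so is $(zI-D)^{-1}N$ for each
$z\in\rho(A)$.
\end{itemize}
The \emph{$w$-departure from normality} $\nu_w(A)$ of $A\in E_w(H)$ is the
infimum of $\abs{N}_{\dot{\bar w}}$ over all Schur decompositions of $A$.
\end{definition}

The next proposition is known (see \cite[Theorem~3.2]{Ban04} and
\cite[Section~4]{GB20}) and rests on Schur's classical construction. It
serves only to make the main theorem meaningful; we prove it to keep the
account self-contained.

\begin{proposition}
\label{prop:schur}
Every $A\in E_w(H)$ has a Schur decomposition, and $\nu_w(A)\leq2\abs{A}_w$.
If $A$ is not normal, then $\nu_w(A)>0$.
\end{proposition}

\begin{proof}
Orthonormalise, in succession, Jordan bases of the generalised eigenspaces of
the non-zero eigenvalues of $A$. This gives an orthonormal system $(e_j)$,
possibly finite or empty, whose span contains these spaces and for which
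$Ae_j-\lambda_j(A)e_j\in\lin\{e_i:i<j\}$. Then
$D=\sum_j\lambda_j(A)(\cdot,e_j)e_j$ is compact and satisfies (i). Put
$N=A-D$, and let $G$ be either $I$ or $(zI-D)^{-1}$ with $z\in\rho(A)$.

If the compact operator $GN$ is not quasi-nilpotent, then $(GN)^*y=\alpha y$
for some $y\neq0$ and $\alpha\neq0$. As $GNe_j\in\lin\{e_i:i<j\}$ and
$\alpha(y,e_j)=(y,GNe_j)$, induction gives $y\perp e_j$ for all $j$. Hence
$D^*y=0$, so $G^*y$ is a non-zero multiple of $y$, and
$A^*y=N^*y=\bar\lambda y$ for some $\lambda\neq0$. Now $y$ is orthogonal to
both summands in (\ref{eq:riesz}), a contradiction. This proves (ii).

By (\ref{eq:weyl}) and $w_k\leq\bar w_k$, both $s_k(D)$ and $s_k(A)$ are at
most $\abs{A}_w\bar w_k$. So (\ref{eq:sv}) gives
$s_{2k}(N)\leq s_{2k-1}(N)\leq2\abs{A}_w\bar w_k$, whence
$\nu_w(A)\leq2\abs{A}_w$. Finally, every Schur decomposition has
$\norm{A-D}\leq w_1\abs{N}_{\dot{\bar w}}$. If $\nu_w(A)=0$, then $A$ is
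therefore a norm limit of normal operators, and hence normal.
\end{proof}

\section{Resolvent bounds}
\label{sec:resolvent}

We come to the estimate on which everything depends. For $Q\in S_\infty(H)$
write
\[
\mu(Q)=\max_{k\geq0}\,3^ks_1(Q)\cdots s_k(Q)\,,
\]
where the term with $k=0$ is $1$. The maximum exists because $s_k(Q)\to0$.

\begin{proposition}
\label{prop:key}
If $Q\in S_\infty(H)$ is quasi-nilpotent, then
\[
\norm{(I-Q)^{-1}-I}\leq\mu(Q)^2\,.
\]
\end{proposition}

\begin{proof}
Let $T=3Q$, fix unit vectors $x,y\in H$, and define entire functions
\[
u(z)=(I-zT)^{-1}x-x\,,\qquad f(z)=(u(z),y)\,.
\]
We must show that $\abs{f(1/3)}\leq\mu(Q)^2$. Since $f(0)=0$, we may assume
that $f$ is not constant.

For $\omega\in\T$ put $J_\omega=I+\omega(\cdot,y)x$. This operator fixes
every vector orthogonal to $y$ and sends $y$ to $y+\omega x$, so the
Cauchy--Schwarz inequality gives
\begin{equation}
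\label{eq:J}
\norm{J_\omega}^2\leq1+\norm{y+\omega x}^2\,.
\end{equation}
If $\omega f(z)=1$, then $z\neq0$, $u(z)\neq0$ and
\[
TJ_\omega u(z)=T(u(z)+x)=z^{-1}u(z)\,.
\]
Thus the reciprocal of each zero of $1-\omega f$ is an eigenvalue of
$TJ_\omega$.

Let $z_1,\dots,z_k$ be the zeros of $1-\omega f$ in the open unit disc. As
$f'$ has only finitely many zeros there, the $z_j$ are simple for all but
finitely many $\omega$. For such $\omega$, if $k\geq1$, the eigenvectors
$u(z_j)$ span a $k$-dimensional invariant subspace on which $TJ_\omega$ has
determinant $(z_1\cdots z_k)^{-1}$. Choose an orthonormal basis
$h_1,\dots,h_k$ of this subspace with $h_2,\dots,h_k$ orthogonal to $y$. By
(\ref{eq:vol}),
\[
\frac{1}{\abs{z_1\cdots z_k}}
=\vol(TJ_\omega h_1,Th_2,\dots,Th_k)\leq\mu(Q)\norm{J_\omega}\,.
\]
Hence, by (\ref{eq:jensen}) and (\ref{eq:J}),
\[
\int_\T\log\abs{1-\omega f(z)}\,d\tau(z)
\leq\log\mu(Q)+\tfrac12\log\bigl(1+\norm{y+\omega x}^2\bigr)\,,
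\]
and this is also true if $k=0$, when the left-hand side vanishes.

Now integrate over $\omega$. On the left the integrand is bounded above, so
we may change the order of integration and use (\ref{eq:logplus}). On the
right, $1+\norm{y+\omega x}^2$ has mean $3$ and the logarithm is concave.
Therefore
\[
\int_\T\log^+\abs{f}\,d\tau\leq\log\mu(Q)+\tfrac12\log3\,.
\]
Applying (\ref{eq:poisson}) to $g(z)=f(z)/z$ with $r=1/3$, we obtain
$3\abs{f(1/3)}\leq3\mu(Q)^2$.
\end{proof}

It remains to put this bound into the form used in \cite{GB20}. In the rest
of this section and in the next, $C$ is any fixed number with $C\geq3$. For a
weight $v$ let
\begin{equation}
\label{eq:F}
F_v(r)=(1+rv_1)\Bigl(1+\sum_{k=1}^\infty(v_1\cdots v_k)^2(Cr)^{2k}\Bigr)
\quad(r\geq0)\,.
\end{equation}
The series converges since $v_k\to0$, and $F_v$ is continuous, non-decreasing
and at least~$1$.

\begin{corollary}
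\label{cor:F}
If $Q\in E_v(H)$ is quasi-nilpotent and $\abs{Q}_v\leq r$, then
$\norm{(I-Q)^{-1}}\leq F_v(r)$.
\end{corollary}

\begin{proof}
Let $t=rv_1$. If $t\geq1/3$, then
$\mu(Q)\leq\max_{k\geq1}(3r)^kv_1\cdots v_k$. So $\mu(Q)^2$ is bounded by a
single term of the series in (\ref{eq:F}), and Proposition~\ref{prop:key}
gives the claim. If $t<1/3$, then $\norm{Q}\leq t$ yields
\[
\norm{(I-Q)^{-1}}\leq\frac{1}{1-t}\leq(1+t)(1+9t^2)\leq F_v(r)\,.\qedhere
\]
\end{proof}

Henrici's factorisation carries the bound over to arbitrary operators in a
compactness class.

\begin{theorem}
\label{thm:resolvent}
Let $A\in E_w(H)$ and $m\geq\nu_w(A)$. If $z\in\rho(A)$ and
$\delta=d(z,\sigma(A))$, then
\[
\norm{(zI-A)^{-1}}\leq\frac1\delta\,F_{\dot{\bar w}}\Bigl(\frac m\delta\Bigr)\,.
\]
\end{theorem}

\begin{proof}
Given $m'>m$, take a Schur decomposition $A=D+N$ with
$\abs{N}_{\dot{\bar w}}\leq m'$. Then $Q=(zI-D)^{-1}N$ is quasi-nilpotent,
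and $\abs{Q}_{\dot{\bar w}}\leq m'/\delta$ by (\ref{eq:sv}) and
(\ref{eq:normal}). Since $zI-A=(zI-D)(I-Q)$, Corollary~\ref{cor:F} gives the
assertion with $m'$ in place of $m$. Let $m'\downarrow m$.
\end{proof}

\section{Bounds for the spectral variation and distance}
\label{sec:distance}

For a weight $w$, the function
$\tilde F_{\dot{\bar w}}(r)=rF_{\dot{\bar w}}(r)$ is an increasing bijection
of $[0,\infty)$. We may therefore define
\[
H_w(0)=0\,,\qquad
H_w(r)=\frac{1}{\tilde F_{\dot{\bar w}}^{-1}(1/r)}\quad(r>0)\,.
\]
Here is the theorem of G\"uven and Bandtlow, with any $C\geq3$ in
(\ref{eq:F}).

\begin{theorem}
\label{thm:main}
Let $w$ be a weight and let $A\in E_w(H)$ be non-normal.
\begin{itemize}
\item[(i)] Every $B\in L(H)$ satisfies
\[
\hat d(\sigma(B),\sigma(A))
\leq\nu_w(A)\,H_w\left(\frac{\norm{A-B}}{\nu_w(A)}\right).
\]
\item[(ii)] Every non-normal $B\in E_w(H)$ satisfies
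\[
\Hdist(\sigma(A),\sigma(B))\leq m\,H_w\left(\frac{\norm{A-B}}{m}\right),
\qquad m=\max\{\nu_w(A),\nu_w(B)\}\,.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We use the Bauer--Fike argument. Let $m\geq\nu_w(A)$, let $B\in L(H)$, and
suppose that $z\in\sigma(B)$ has $\delta=d(z,\sigma(A))>0$. The operator
\[
zI-B=(zI-A)\bigl(I-(zI-A)^{-1}(B-A)\bigr)
\]
is not invertible, so $\norm{(zI-A)^{-1}}\norm{A-B}\geq1$. By
Theorem~\ref{thm:resolvent},
\[
\frac{m}{\norm{A-B}}\leq\tilde F_{\dot{\bar w}}\Bigl(\frac m\delta\Bigr)\,,
\qquad\text{that is,}\qquad
\delta\leq m\,H_w\left(\frac{\norm{A-B}}{m}\right).
\]
The choice $m=\nu_w(A)$ gives (i). For (ii), take
$m=\max\{\nu_w(A),\nu_w(B)\}$ and apply the same inequality a second time
with $A$ and $B$ interchanged.
\end{proof}

\begin{remark}\
\begin{itemize}
\item[(i)] Non-normality was used only to ensure that $m>0$. The departures
from normality may be replaced by any positive upper bounds, for instance
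those provided by Proposition~\ref{prop:schur} for non-zero operators.
\item[(ii)] If Proposition~\ref{prop:key} is used in place of
Corollary~\ref{cor:F}, the same proofs give Theorems~\ref{thm:resolvent}
and~\ref{thm:main} with $F_v(r)$ replaced by
\[
1+\max_{k\geq0}\,(v_1\cdots v_k)^2(3r)^{2k}\,.
\]
This is smaller than $F_v(r)$ as soon as $3rv_1\geq1$.
\end{itemize}
\end{remark}

\section{An application to powers of quasi-nilpotent operators}
\label{sec:powers}

In \cite{GB20} the number $C$ in (\ref{eq:F}) is a constant for which
(\ref{eq:dos}) holds. We finish by identifying these constants, which shows
that our assumption $C\geq3$ excludes none of them.

\begin{theorem}
Let $\dim H=\infty$ and $C>0$. Then (\ref{eq:dos}) holds for all
quasi-nilpotent $Q\in S_\infty(H)$ if and only if $C\geq3$.
\end{theorem}

\begin{proof}
Let $Q$ be compact and quasi-nilpotent, and write $s_j=s_j(Q)$. If $s_k=0$,
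then $Q$ has rank less than $k$, so $Q^k=0$. Otherwise,
$\mu(zQ)=s_1\cdots s_k/s_k^k$ on the circle $\abs{z}=1/(3s_k)$. By
Proposition~\ref{prop:key} and Cauchy's estimate for the coefficients of
$(I-zQ)^{-1}-I=\sum_{n\geq1}z^nQ^n$,
\[
\norm{Q^{2k}}\leq(3s_k)^{2k}\Bigl(\frac{s_1\cdots s_k}{s_k^k}\Bigr)^2
=3^{2k}(s_1\cdots s_k)^2\,.
\]

Conversely, suppose that (\ref{eq:dos}) holds on $H$ with constant $C$.
Extending by zero, we see that it holds for all nilpotent matrices. We test
it using M\"obius transforms of Jordan blocks, a familiar source of extremal
matrices. Fix $0<a<1$ and $n\in\N$. Let $S$ act on the standard basis of
$\C^n$ by $Se_j=e_{j+1}$ for $j<n$ and $Se_n=0$, and put
\[
\phi(\zeta)=\zeta\,\frac{1-a\zeta}{a-\zeta}\,,\qquad
X=(aI-S)(I-aS)^{-1}\,,\qquad Q=\phi(S)=SX^{-1}\,.
\]
Since $\phi(0)=0$, the matrix $Q$ is nilpotent. The identity
\[
\norm{(I-aS)h}^2-\norm{(aI-S)h}^2=(1-a^2)\abs{(h,e_n)}^2
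\quad(\forall h\in\C^n)
\]
shows that $I-X^*X$ has rank one. So $n-1$ singular values of $X$ equal $1$,
and the remaining one is $\abs{\det X}=a^n$. By (\ref{eq:sv}) we have
$s_1(Q)\leq a^{-n}$, and $s_j(Q)\leq1$ for $j\geq2$.

The coefficient of $\zeta^{n-1}$ in the Taylor series of $\phi^{2k}$ is
$(Q^{2k}e_1,e_n)$, which by (\ref{eq:dos}) has modulus at most
$C^{2k}a^{-2n}$. As this holds for every $n$,
\[
\phi(t)^{2k}\leq C^{2k}\sum_{n=1}^\infty a^{-2n}t^{n-1}
=\frac{C^{2k}}{a^2-t}\quad(0<t<a^2)\,.
\]
Taking $2k$-th roots and letting $k\to\infty$ gives $\phi(t)\leq C$. Hence
$C\geq\phi(a^2)=a+a^2+a^3$, and $C\geq3$ follows on letting $a\uparrow1$.
\end{proof}

\begin{thebibliography}{Hay64}

\bibitem[Ban04]{Ban04}
{\sc O.~F.~Bandtlow,}
\emph{Estimates for norms of resolvents and an application to the
perturbation of spectra},
Math. Nachr. \textbf{267} (2004), 3--11.

\bibitem[Ban08]{Ban08}
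{\sc O.~F.~Bandtlow,}
\emph{Resolvent estimates for operators belonging to exponential classes},
Integral Equations Operator Theory \textbf{61} (2008), 21--43.

\bibitem[BG15]{BG15}
{\sc O.~F.~Bandtlow, A.~G\"uven,}
\emph{Explicit upper bounds for the spectral distance of two trace class
operators},
Linear Algebra Appl. \textbf{466} (2015), 329--342.

\bibitem[BF60]{BF60}
{\sc F.~L.~Bauer, C.~T.~Fike,}
\emph{Norms and exclusion theorems},
Numer. Math. \textbf{2} (1960), 137--141.

\bibitem[Dos01]{Dos01}
{\sc M.~R.~Dostani\'c,}
\emph{Estimates for the norm of powers of Volterra's operator through its
singular values},
Math. Z. \textbf{236} (2001), 453--459.

\bibitem[Gil03]{Gil03}
{\sc M.~I.~Gil',}
\emph{Operator Functions and Localization of Spectra},
Berlin, Springer, 2003.

\bibitem[GK69]{GK69}
{\sc I.~Gohberg, M.~G.~Krein,}
\emph{Introduction to the Theory of Linear Nonselfadjoint Operators},
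Providence, AMS, 1969.

\bibitem[GB20]{GB20}
{\sc A.~G\"uven, O.~F.~Bandtlow,}
\emph{Quantitative spectral perturbation theory for compact operators on a
Hilbert space},
arXiv:2005.13891 (2020).

\bibitem[HK13]{HK13}
{\sc M.~Hansmann, G.~Katriel,}
\emph{From spectral theory to bounds on zeros of holomorphic functions},
Bull. Lond. Math. Soc. \textbf{45} (2013), 103--110; arXiv:1103.1487.

\bibitem[Hay64]{Hay64}
{\sc W.~K.~Hayman,}
\emph{Meromorphic Functions},
Oxford, Clarendon Press, 1964.

\bibitem[Hen62]{Hen62}
{\sc P.~Henrici,}
\emph{Bounds for iterates, inverses, spectral variation and fields of values
of non-normal matrices},
Numer. Math. \textbf{4} (1962), 24--40.

\bibitem[Nev00]{Nev00}
{\sc O.~Nevanlinna,}
\emph{Growth of operator valued meromorphic functions},
Ann. Acad. Sci. Fenn. Math. \textbf{25} (2000), 3--30.

\bibitem[Nev03]{Nev03}
{\sc O.~Nevanlinna,}
\emph{Meromorphic Functions and Linear Algebra},
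Fields Institute Monographs 18, Providence, AMS, 2003.

\bibitem[Pok85]{Pok85}
{\sc A.~Pokrzywa,}
\emph{On continuity of spectra in norm ideals},
Linear Algebra Appl. \textbf{69} (1985), 121--130.

\end{thebibliography}
\end{document}
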